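\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\DY}{\mathcal{D}Y_{\hbar}(\mathfrak{gl}_N)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bT}{\bar T}
\newcommand{\bk}{\bar k}
\newcommand{\be}{\bar e}
\newcommand{\bff}{\bar f}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}
\title[Drinfel'd relations in the Yangian double]
{A short proof of the Drinfel'd relations in the Yangian double $\DY$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Iohara's theorem that the Gauss
coordinates of the centrally extended Yangian double $\DY$ satisfy the
Drinfel'd relations. One calculation with two constant matrices covers all
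choices of signs and every central charge. The cubic Serre relations are
obtained by conjugating a quadratic identity.
\end{abstract}
\maketitle

\section{Introduction}

The quantum algebras of the inverse scattering method can be described by
$T$-matrices or by the currents of Drinfel'd \cite{D}. The first description
is suited to the coproduct, and the second to the construction of
representations. For quantum affine algebras, Ding and Frenkel \cite{DF}
passed from one to the other by the Gauss decomposition. Following \cite{RS}
and the rank one case \cite{IK}, Iohara defined the Yangian double $\DY$ with a
central extension and stated the commutation relations of its currents
\cite[Theorem 3.3]{I}. This is the main structural theorem of his paper: the
representations given there, including the bosonic ones, are all written in
terms of it. For the proof he referred to the method of \cite{DF}.

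Our purpose is to prove all of these relations directly from the definition
(Theorem \ref{main}). There are two simplifications.

\noindent{\bf 1. Quadratic relations.}
The four relations between $T^{\pm}(u)$ and $T^{\pm}(v)$ have the common form
\[ R(\lambda)T_1\bT_2=\bT_2T_1R(\rho). \]
We study this equation once, for constant matrices $T,\bT$ and independent
parameters $\lambda,\rho$. Two formulas for its entries give everything we
need. The signs, the central element and the expansions enter only at the end,
through a substitution.

\noindent{\bf 2. Serre relations.}
The bracket of two neighbouring Gauss coordinates can be written without
denominators:
\[ [e_{12}(u),e_{23}(v)]=k_3(v)^{-1}e_{13}(u)k_3(v)-e_{13}(u). \]
Since $k_3$ commutes with $e_{12}$, the cubic Serre expression equals
\[ k_3(v)^{-1}Zk_3(v)-Z,\qquad
   Z=[e_{12}(u_1),e_{13}(u_2)]+[e_{12}(u_2),e_{13}(u_1)]. \]
The quadratic expression $Z$ involves only the first row of the $T$-matrix,
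and it vanishes. Thus no cubic monomial has to be reordered.

Section 2 contains the definitions and the theorem. Section 3 is the
calculation with constant matrices, and Section 4 deduces the theorem from it.
Section 5 comments on the scope of the argument. Appendix A proves the
elementary facts on the Gauss decomposition that we use.

We close this introduction with the earlier proofs. Yang and Jing
\cite[Theorem 2.5]{YJ} carried out the method of \cite{DF} for the double, with
another normalization of $R$. They treat $N=2$, $N=3$ and general $N$ in turn
and separate the signs, in more than a hundred numbered formulas; the cubic
step is not written out. See also \cite{JYL}, where type $A$ is a by-product of
the other classical types, and \cite{XLZ} for the super case.

The work closest to ours is that of Brundan and Kleshchev \cite[\S\S4--5]{BK}
on the Yangian, which has one $T$-matrix and $\lambda=\rho$. The reduction to
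blocks, the use of transposition and inversion, and the idea of commuting $T$
with an inverse $T$-matrix are taken from \cite{BK,DF,NT}. Formulas
\eqref{p1}--\eqref{p6} below are two-parameter forms of known relations
\cite{BK,YJ}, and for the Yangian $Z=0$ follows from \cite[Theorem A]{BK}. In
\cite{BK} the Serre relations are proved first with two arguments equal, and
then by clearing three denominators and expanding. The conjugation above
replaces both steps, and we have not met it in the literature. It is related
in spirit to Levendorski\u{\i}'s use of Cartan elements to propagate Serre
relations \cite{L}. A different quadratic form of these relations, in terms of
composed currents on highest weight modules, is studied in \cite{LPR}, where
the Serre relations are part of the definition.

\section{Review of the Yangian double $\DY$}

In this section we fix the notation, which is that of \cite{I}, and state the
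theorem.

\subsection{The algebra $\DY$}
Let $\cP$ be the flip of $\mathbb{C}^N\otimes\mathbb{C}^N$ and put
\[ R(u)=\frac{u+\hbar\cP}{u+\hbar},\qquad\text{so that}\quad R(u)R(-u)=1. \]
For an $N\times N$ matrix $T$ we write $T_1=T\otimes1$ and $T_2=1\otimes T$.

\begin{defn}
$\DY$ is the $\hbar$-adically complete $\mathbb{C}[[\hbar]]$-algebra generated
by a central element $c$ and elements $t_{ij}^r$
$(1\le i,j\le N,\ r\in\mathbb{Z})$, subject to
\begin{align}
R(u-v)T_1^{\pm}(u)T_2^{\pm}(v)&=T_2^{\pm}(v)T_1^{\pm}(u)R(u-v),\label{same}\\
R(u_--v_+)T_1^{+}(u)T_2^{-}(v)&=T_2^{-}(v)T_1^{+}(u)R(u_+-v_-).\label{mixed}
\end{align}
Here $u_\pm=u\pm\frac14\hbar c$, and $T^\pm(u)$ has the entries
\[ t^+_{ij}(u)=\delta_{ij}-\hbar\sum_{r\ge0}t_{ij}^ru^{-r-1},\qquad
   t^-_{ij}(u)=\delta_{ij}+\hbar\sum_{r<0}t_{ij}^ru^{-r-1}. \]
\end{defn}
As usual, \eqref{same} is read with the scalar denominator cleared, and
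\eqref{mixed} is an identity of power series in $u^{-1}$ and $v$.

\subsection{Drinfel'd generators}
A matrix $T\equiv1\bmod\hbar$ over an $\hbar$-adically complete ring has a
unique Gauss decomposition $T=FKE$ (Lemma \ref{gauss}). Here $F=(f_{ij})$ is
lower unitriangular, $K=\operatorname{diag}(k_1,\dots,k_N)$ is invertible, and
$E=(e_{ij})$ is upper unitriangular. We abbreviate $e_i=e_{i,i+1}$ and
$f_i=f_{i+1,i}$. Apply this to $T^\pm(u)$ and set
\[ X_i^+(u)=e_i^+(u_-)-e_i^-(u_+),\qquad X_i^-(u)=f_i^+(u_+)-f_i^-(u_-). \]
Put $\epsilon_{ij}=\delta_{ij}-\delta_{i+1,j}$ and
$\delta(u-v)=\sum_{r\in\mathbb{Z}}u^{-r-1}v^r$.

\begin{thm}[{\cite[Theorem 3.3]{I}}]\label{main}
The following relations hold in $\DY$. The rational functions are expanded in
ascending powers of $u^{\mp1}$.
\begin{gather}
[k_i^\pm(u),k_j^\pm(v)]=0,\qquad [k_i^+(u),k_i^-(v)]=0,\label{m1}\\
\frac{u_\mp-v_\pm}{u_\mp-v_\pm+\hbar}\,k_j^\mp(v)^{-1}k_i^\pm(u)=
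\frac{u_\pm-v_\mp}{u_\pm-v_\mp+\hbar}\,k_i^\pm(u)k_j^\mp(v)^{-1}
\quad(i<j),\label{m2}\\
k_j^\pm(u)^{-1}X_i^+(v)k_j^\pm(u)=
\frac{u_\pm-v+\epsilon_{ij}\hbar}{u_\pm-v}\,X_i^+(v),\label{m3}\\
k_j^\pm(u)X_i^-(v)k_j^\pm(u)^{-1}=
\frac{u_\mp-v+\epsilon_{ij}\hbar}{u_\mp-v}\,X_i^-(v),\label{m4}\\
(u-v\mp\hbar)X_i^\pm(u)X_i^\pm(v)=(u-v\pm\hbar)X_i^\pm(v)X_i^\pm(u),
\label{m5}\\
\begin{aligned}
(u-v+\hbar)X_i^+(u)X_{i+1}^+(v)&=(u-v)X_{i+1}^+(v)X_i^+(u),\\
(u-v)X_i^-(u)X_{i+1}^-(v)&=(u-v+\hbar)X_{i+1}^-(v)X_i^-(u),
\end{aligned}\label{m6}\\
[X_i^\pm(u),X_j^\pm(v)]=0\quad(|i-j|>1),\label{m7}\\
\begin{aligned}
{}[X_i^+(u),X_j^-(v)]=\hbar\delta_{ij}\bigl\{
 &\delta(u_--v_+)k_{i+1}^+(u_-)k_i^+(u_-)^{-1}\\
 &-\delta(u_+-v_-)k_{i+1}^-(v_-)k_i^-(v_-)^{-1}\bigr\},
\end{aligned}\label{m8}\\
[X_i^\pm(u_1),[X_i^\pm(u_2),X_j^\pm(v)]]+\{u_1\leftrightarrow u_2\}=0
\quad(|i-j|=1).\label{m9}
\end{gather}
\end{thm}

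\section{Pairs of $T$-matrices}

Throughout this section, $B$ is a ring with a central nilpotent element
$\hbar$ and central units $\lambda,\rho$. Then $\lambda\pm\hbar$ and
$\rho\pm\hbar$ are units as well.

\subsection{Symmetries}
\begin{defn}
Two $N\times N$ matrices $T,\bT\equiv1\bmod\hbar$ over $B$ form a
{\it $(\lambda,\rho)$-pair} if
\begin{equation}\label{pair}
R(\lambda)T_1\bT_2=\bT_2T_1R(\rho).
\end{equation}
\end{defn}
The entries and Gauss coordinates of $\bT$ carry a bar. Let
$J=(\delta_{i+j,N+1})$, and let $M_I$ denote the submatrix of $M$ with rows and
columns in $I$.

\begin{lemma}\label{sym}
Let $(T,\bT)$ be a $(\lambda,\rho)$-pair.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item {\rm(Exchange)} $(\bT,T)$ is a $(-\lambda,-\rho)$-pair.
\item {\rm(Transposition)} $({}^tT,{}^t\bT)$ is a $(\rho,\lambda)$-pair over
the opposite ring $B^{\rm op}$. This operation fixes $k_i$ and interchanges
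$e_{ij}$ with $f_{ji}$.
\item {\rm(Inversion)} $(T^{-1},\bT^{-1})$ and $(JT^{-1}J,J\bT^{-1}J)$ are
$(-\rho,-\lambda)$-pairs. The coordinate $e_i$ of $JT^{-1}J$ is $-f_{N-i}$.
\item {\rm(Restriction)} For each interval $I\subset\{1,\dots,N\}$, the
matrices $F_IK_IE_I$ and $\bar F_I\bar K_I\bar E_I$ form a
$(\lambda,\rho)$-pair.
\end{enumerate}
\end{lemma}

To prove (i), conjugate \eqref{pair} by $\cP$ and use $R(x)^{-1}=R(-x)$. For
(ii), transposition from matrices over $B$ to matrices over $B^{\rm op}$
reverses products; apply it to \eqref{pair} and to $T=FKE$. For (iii), invert
both sides of \eqref{pair} and note that $J\otimes J$ commutes with $\cP$. The
Gauss decomposition of $JT^{-1}J$ is $(JE^{-1}J)(JK^{-1}J)(JF^{-1}J)$.

For (iv), the entry of \eqref{pair} in row $(a,b)$ and column $(j,l)$ involves
only the rows $a,b$ and the columns $j,l$ of $T$ and $\bT$. Hence principal
submatrices of a pair form a pair with the same parameters. By Lemma
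\ref{block}, $F_IK_IE_I$ arises from $T$ by twice taking a principal submatrix
and inverting it. The two inversions restore the parameters. \qed

\subsection{Relations between the Gauss coordinates}
Set
\[ \gamma=\frac{\lambda}{\lambda+\hbar}\cdot\frac{\rho+\hbar}{\rho}. \]

\begin{prop}\label{quad}
Every $(\lambda,\rho)$-pair satisfies
\begin{gather}
[k_i,\bk_i]=0,\qquad \gamma\,\bk_j^{-1}k_i=k_i\bk_j^{-1}\quad(i<j),\label{p1}\\
k_j^{-1}\be_ik_j=\be_i+\epsilon_{ij}\frac{\hbar}{\rho}(\be_i-e_i),\label{p2}\\
(\rho-\hbar)e_i\be_i-(\rho+\hbar)\be_ie_i=-\hbar(e_i^2+\be_i^{\,2}),
\label{p3}\\
(\rho+\hbar)e_i\be_{i+1}-\rho\,\be_{i+1}e_i
 =\hbar(e_{i,i+2}-\be_{i,i+2}+\be_i\be_{i+1}),\label{p4}\\
[e_i,\be_j]=0\quad(|i-j|>1),\label{p5}\\
[e_i,\bff_j]=\delta_{ij}\Bigl(\frac{\hbar}{\rho}\,\bk_{i+1}\bk_i^{-1}
 -\frac{\hbar}{\lambda}\,k_i^{-1}k_{i+1}\Bigr),\label{p6}\\
[e_i,\be_{i+1}]=\bk_{i+2}^{-1}e_{i,i+2}\bk_{i+2}-e_{i,i+2},\label{p7}\\
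[e_i,\be_{i,i+2}]+[\be_i,e_{i,i+2}]
 =\frac{\hbar}{\rho+\hbar}[e_i,e_{i,i+2}]
 -\frac{\hbar}{\rho-\hbar}[\be_i,\be_{i,i+2}].\label{p8}
\end{gather}
\end{prop}

By Lemma \ref{sym}\,(ii), each formula implies its {\it transpose}, obtained by
interchanging $e$ with $f$ and $\lambda$ with $\rho$, and reversing all
products.

We prove the proposition in three steps. By restriction, we may assume in each
formula that the smallest matrix index occurring is $1$ and the largest is $N$.
Write $S=(s_{ab})=\bT^{-1}=\bar E^{-1}\bar K^{-1}\bar F^{-1}$. Then
\begin{equation}\label{entries}
\begin{gathered}
t_{1j}=k_1e_{1j},\qquad s_{NN}=\bk_N^{-1},\\
s_{N-1,N}=-\be_{N-1}\bk_N^{-1},\qquad s_{N,N-1}=-\bk_N^{-1}\bff_{N-1}.
\end{gathered}
\end{equation}

\noindent{\bf 1. The first rows of $T$ and $\bT$.}
The entry of \eqref{pair} in row $(1,1)$ and column $(j,l)$ is
\begin{equation}\label{row}
(\rho+\hbar)t_{1j}\bar t_{1l}=\rho\,\bar t_{1l}t_{1j}+\hbar\,\bar t_{1j}t_{1l}.
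\end{equation}
For $j=l=1$ it says $[k_1,\bk_1]=0$. Put $x_j=e_{1j}$ and $y_j=\be_{1j}$. The
case $j=1<l$, multiplied on the left by $(k_1\bk_1)^{-1}$, and its image under
exchange give
\[ \rho\,k_1^{-1}y_lk_1=(\rho+\hbar)y_l-\hbar x_l,\qquad
   \rho\,\bk_1^{-1}x_l\bk_1=(\rho-\hbar)x_l+\hbar y_l. \]
The first formula contains \eqref{p2} for $j=i$. For $j,l>1$, multiplication by
$\rho(k_1\bk_1)^{-1}$ now turns \eqref{row} into
$(\rho+\hbar)L_{jl}=\rho M_{lj}+\hbar M_{jl}$, where
\[ L_{jl}=\bigl((\rho-\hbar)x_j+\hbar y_j\bigr)y_l,\qquad
   M_{jl}=\bigl((\rho+\hbar)y_j-\hbar x_j\bigr)x_l. \]
In particular
\[ L_{22}=M_{22},\qquad
   \frac{L_{23}-L_{32}}{\rho-\hbar}=\frac{M_{32}-M_{23}}{\rho+\hbar}. \]
These are \eqref{p3} and \eqref{p8}.

\noindent{\bf 2. The first row of $T$ and the matrix $S$.}
Rewrite \eqref{pair} as $S_2R(\lambda)T_1=T_1R(\rho)S_2$. Its entry in row
$(1,a)$ and column $(j,b)$ is
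\begin{equation}\label{inv}
\gamma\Bigl(s_{ab}t_{1j}+\frac{\hbar}{\lambda}\,\delta_{b1}(ST)_{aj}\Bigr)
=t_{1j}s_{ab}+\frac{\hbar}{\rho}\,\delta_{aj}(TS)_{1b}.
\end{equation}
In this step let $a,b>1$. For $j=1$ we get $\gamma s_{ab}k_1=k_1s_{ab}$. Taking
$a=b=N$ completes the proof of \eqref{p1}. For $N\ge3$ it also follows that
$k_1$ commutes with $\be_{N-1}=-s_{N-1,N}s_{NN}^{-1}$, which is \eqref{p2} for
$j<i$.

Next let $j>1$. The left side of \eqref{inv} is then $k_1s_{ab}e_{1j}$.
Moreover $(TS)_{1b}=k_1(ES)_{1b}$, while
$(\bar ES)_{1b}=(\bar K^{-1}\bar F^{-1})_{1b}=0$. Cancelling $k_1$, we obtain
\begin{equation}\label{key}
[s_{ab},e_{1j}]=\delta_{aj}\,\frac{\hbar}{\rho}
 \sum_{m>1}(e_{1m}-\be_{1m})s_{mb}\qquad(a,b,j>1).
\end{equation}
We read off three consequences, using \eqref{entries}.

(a) Take $j=2\ne a$. For $N\ge3$, $e_1$ commutes with $\bk_N$ and
$\bff_{N-1}$. For $N\ge4$ it also commutes with $\be_{N-1}$. Together with
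exchange and transposition, this gives \eqref{p2} for $j>i+1$, \eqref{p5}, and
\eqref{p6} for $i\ne j$.

(b) Take $N=a=b=j=2$. Then
\begin{equation}\label{k2}
\bk_2^{-1}e_1\bk_2=e_1+\frac{\hbar}{\rho}(e_1-\be_1).
\end{equation}
After exchange, this is the remaining case $j=i+1$ of \eqref{p2}.

(c) Take $N=b=3$. The right side of \eqref{key} is the same for $a=j=2$ as for
$a=j=3$. Multiply on the right by $\bk_3$, which commutes with $e_1$ by (a):
\[ [e_1,\be_2]=\bk_3^{-1}e_{13}\bk_3-e_{13}
   =\frac{\hbar}{\rho}\bigl(e_{13}-\be_{13}-(e_1-\be_1)\be_2\bigr). \]
This proves \eqref{p7} and \eqref{p4}.

\noindent{\bf 3. Formula \eqref{p6} for $i=j$.}
Let $N=2$, and take $a=j=2$, $b=1$ in \eqref{inv}. Multiplying out the
$2\times2$ matrices gives
\begin{align*}
(ST)_{22}&=\bk_2^{-1}\bigl(k_2+(f_1-\bff_1)k_1e_1\bigr),\\
(TS)_{11}&=k_1\bigl(\bk_1^{-1}+(\be_1-e_1)\bk_2^{-1}\bff_1\bigr).
\end{align*}
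The transpose of \eqref{p2} says
$k_1\bff_1k_1^{-1}=\bff_1+\frac{\hbar}{\lambda}(\bff_1-f_1)$. By this and
\eqref{p1}, the left side of \eqref{inv} equals
\[ \gamma\,\bk_2^{-1}\Bigl(\frac{\hbar}{\lambda}k_2-k_1\bff_1e_1\Bigr)
  =k_1\bk_2^{-1}\Bigl(\frac{\hbar}{\lambda}k_1^{-1}k_2-\bff_1e_1\Bigr). \]
By \eqref{k2}, the right side equals
\[ k_1\Bigl(\frac{\hbar}{\rho}\bk_1^{-1}-\bk_2^{-1}e_1\bff_1\Bigr)
  =k_1\bk_2^{-1}\Bigl(\frac{\hbar}{\rho}\bk_2\bk_1^{-1}-e_1\bff_1\Bigr). \]
Cancelling $k_1\bk_2^{-1}$ finishes the proof of Proposition \ref{quad}. \qed

\section{Commutation relations of the currents}

Here we prove Theorem \ref{main}. By completeness it suffices to do so in
$A=\DY/(\hbar^n)$ for each $n$. We identify signs $\sigma,\tau$ with $\pm1$, so
that
\[ X_i^+(u)=\sum_\sigma\sigma\,e_i^\sigma(u_{-\sigma}),\qquad
   X_i^-(u)=\sum_\sigma\sigma\,f_i^\sigma(u_{\sigma}). \]

\subsection{The matrices $T^\pm$ as pairs}
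Consider the rings of iterated Laurent series
\[ B_{\sigma\tau}=A((v^{-\tau}))((u^{-\sigma}))\subset
   A[[u^{\pm1},v^{\pm1}]]. \]
The element $u-v$ is a unit of $B_{\sigma\tau}$. Its inverse is the expansion
in ascending powers of $u^{-\sigma}$. This lies in
$A[v^{\pm1}]((u^{-\sigma}))$ and does not depend on $\tau$. Since $\hbar$ is
nilpotent, shifts of $u$ or $v$ by multiples of $\hbar c$ are finite Taylor
sums, and they are automorphisms of $B_{\sigma\tau}$.

\begin{lemma}\label{double}
$(T^\sigma(u),T^\tau(v))$ is a
$(u_{-\sigma}-v_{-\tau},\,u_\sigma-v_\tau)$-pair over $B_{\sigma\tau}$.
\end{lemma}

Indeed, this is \eqref{same} for $\sigma=\tau$ and \eqref{mixed} for
$(\sigma,\tau)=(+,-)$. For $(-,+)$, interchange $u$ and $v$ in \eqref{mixed}.
The result holds over $A[[v^{-1},u]]\subset B_{-+}$, and we apply Lemma
\ref{sym}\,(i) to it. \qed

\subsection{Quadratic relations}
Relations \eqref{m1} and \eqref{m2} are \eqref{p1} for the pairs of Lemma
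\ref{double}; note that $\gamma=1$ when $\sigma=\tau$. For the others we shift
the variables as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|l}
 & T & \bT & \text{parameters} & \text{formulas}\\ \hline
kX^+ & T^\sigma(u) & T^\tau(v_{-\tau}) & \rho=u_\sigma-v
 & \text{\eqref{p2}}\\
kX^- & T^\sigma(u) & T^\tau(v_{\tau}) & \lambda=u_{-\sigma}-v
 & \text{its transpose}\\
X^+X^+ & T^\sigma(u_{-\sigma}) & T^\tau(v_{-\tau}) & \rho=u-v
 & \text{\eqref{p3}--\eqref{p5}}\\
X^-X^- & T^\sigma(u_{\sigma}) & T^\tau(v_{\tau}) & \lambda=u-v
 & \text{their transposes}\\
X^+X^- & T^\sigma(u_{-\sigma}) & T^\tau(v_{\tau})
 & \lambda=u_{-\sigma}-v_\sigma, & \text{\eqref{p6}}\\
 & & & \rho=u_{-\tau}-v_\tau &
\end{array}
\]
The sums below are taken in $A[[u^{\pm1},v^{\pm1}]]$.

In the first two rows, multiply by $\tau$ and sum over $\tau$. The term
containing the unbarred $e_i$ or $f_i$ does not depend on $\tau$, so it
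cancels. This leaves \eqref{m3} and \eqref{m4}.

In the other rows, multiply by $\sigma\tau$ and sum over both signs. Each term
on the right of \eqref{p3} and \eqref{p4} depends on only one sign, so it
cancels. This gives \eqref{m5}--\eqref{m7}.

In the last row, the term with $\lambda^{-1}$ does not depend on $\tau$ and
cancels too. The two expansions of $\rho^{-1}$, for $\sigma=+$ and
$\sigma=-$, differ by $\delta(u_{-\tau}-v_\tau)$. Hence
\[ [X_i^+(u),X_j^-(v)]=\hbar\delta_{ij}\sum_\tau\tau\,
   \delta(u_{-\tau}-v_\tau)\,k_{i+1}^\tau(v_\tau)k_i^\tau(v_\tau)^{-1}. \]
In the term $\tau=+$, the delta function allows us to replace the argument
$v_+$ by $u_-$. This is \eqref{m8}.

\subsection{Serre relations}
Fix $i\le N-2$ and set
\[ Z^{\sigma\tau}(u,v)=[e_i^\sigma(u),e_{i,i+2}^\tau(v)]
                      +[e_i^\tau(v),e_{i,i+2}^\sigma(u)]. \]

\begin{lemma}\label{Z}
$Z^{\sigma\tau}(u,v)=0$ for all $\sigma,\tau$.
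\end{lemma}

To see this, put $z^\sigma(u)=[e_i^\sigma(u),e_{i,i+2}^\sigma(u)]$. By
\eqref{p8},
\[ Z^{\sigma\tau}(u,v)=\frac{\hbar}{\rho+\hbar}\,z^\sigma(u)
                      -\frac{\hbar}{\rho-\hbar}\,z^\tau(v). \]
Suppose that $z^+$ and $z^-$ have coefficients in $\hbar^mA$, as they do for
$m=0$. Then every $Z^{\sigma\tau}$ has coefficients in $\hbar^{m+1}A$. Since
$Z^{\sigma\sigma}$ is a power series in $u^{-\sigma}$ and $v^{-\sigma}$, we may
put $v=u$ in it, and the result is $2z^\sigma(u)$. So $z^\pm$ have coefficients
in $\hbar^{m+1}A$. As $\hbar^n=0$, the lemma follows by induction. \qed

Now take three signs $\sigma,\tau,\eta$ and write
\begin{align*}
x&=e_i^\sigma(u_1), & y&=e_i^\tau(u_2), & w&=e_{i+1}^\eta(v),\\
x'&=e_{i,i+2}^\sigma(u_1), & y'&=e_{i,i+2}^\tau(u_2), & k&=k_{i+2}^\eta(v).
\end{align*}
By \eqref{p2}, \eqref{p7} and Lemma \ref{Z},
\begin{gather*}
[k,x]=[k,y]=0,\qquad [x,w]=k^{-1}x'k-x',\qquad [y,w]=k^{-1}y'k-y',\\
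Z:=[x,y']+[y,x']=0.
\end{gather*}
These identities contain no rational functions and hold coefficient by
coefficient, so they can be combined in three variables. We get
\begin{equation}\label{serre}
[x,[y,w]]+[y,[x,w]]=k^{-1}Zk-Z=0.
\end{equation}
This is the Serre relation for $(e_i,e_{i+1})$, with arbitrary signs.

The proof of \eqref{serre} used only that $T^\pm(u)$ are power series in
$u^{\mp1}$ which form pairs over the rings $B_{\sigma\tau}$. The values of the
parameters played no role. By Lemma \ref{sym} it therefore applies to
$JT^\pm(u)^{-1}J$, where it gives the relation for $(f_j,f_{j-1})$, $j=N-i$.
Transposing these two cases gives $(f_i,f_{i+1})$ and $(e_j,e_{j-1})$, since a
double commutator is unchanged in the opposite ring.

Finally, shift the three variables as in the definition of $X^\pm$, multiply by
$\sigma\tau\eta$ and sum over the signs. This gives \eqref{m9} and completes
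the proof of Theorem \ref{main}. \qed

\section{Discussion}

We have derived all the relations of \cite[Theorem 3.3]{I} from the two
formulas \eqref{row} and \eqref{inv}. The proof needs no quantum minors, fusion
procedure or Poincar\'e--Birkhoff--Witt theorem. It never divides by $\hbar$,
so it does not presuppose that $\DY$ is free of $\hbar$-torsion.

The theorem asserts that the relations hold in $\DY$. That they also give a
presentation of this algebra is a separate statement, for which we refer to
\cite{JYL,YJ}. Neither that statement nor the representations of
\cite[\S4]{I} are treated here.

\appendix
\section{Gauss decomposition}

We include two standard facts to keep the paper self-contained.

\begin{lemma}\label{gauss}
Let $\hbar$ be a central element of an $\hbar$-adically complete ring. Every
matrix $T\equiv1\bmod\hbar$ over this ring has a unique Gauss decomposition
$T=FKE$, and $F,K,E\equiv1\bmod\hbar$.
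\end{lemma}

Indeed, $t=t_{11}$ is invertible, and in block form
\[ T=\begin{pmatrix}t&q\\p&D\end{pmatrix}
 =\begin{pmatrix}1&0\\pt^{-1}&1\end{pmatrix}
  \begin{pmatrix}t&0\\0&D-pt^{-1}q\end{pmatrix}
  \begin{pmatrix}1&t^{-1}q\\0&1\end{pmatrix}. \]
The first row and column of $T$ force these values of $k_1,e_{1j},f_{j1}$. The
remaining coordinates must form a Gauss decomposition of
$D-pt^{-1}q\equiv1\bmod\hbar$, and we conclude by induction on $N$. \qed

\begin{lemma}\label{block}
For $I=\{l,\dots,m\}$ and $H=\{1,\dots,m\}$ we have
\[ F_IK_IE_I=\bigl(((T_H)^{-1})_I\bigr)^{-1}. \]
\end{lemma}

By triangularity $T_H=F_HK_HE_H$, so
$(T_H)^{-1}=(E_H)^{-1}(K_H)^{-1}(F_H)^{-1}$. Here the upper triangular factor
stands on the left. Hence the lower right block of the product is the product
of the lower right blocks, namely $(E_I)^{-1}(K_I)^{-1}(F_I)^{-1}$. \qed

\end{document}
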